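\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\tp}{\mathrm{top}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\home}{\mathrm{home}}
\newcommand{\level}{\mathrm{level}}
\newcommand{\T}{\mathcal{T}}
\newlist{cs}{enumerate}{1}
\setlist[cs]{label={Case~\arabic*:},leftmargin=*}

\begin{document}

\title{Linear-Size Hop Spanners for Fat Objects:\\ Five Hops Are Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $t$-hop spanner of an unweighted graph $G$ is a subgraph in which the endpoints of each edge of $G$ are joined by a path of at most $t$ edges. When $G$ is the intersection graph of $n$ fat objects in $\mathbb{R}^d$, such as disks or balls of arbitrary radii, three hops can be achieved with $O(n\log n)$ edges. Chan and Huang (SoCG 2023) obtained $O_k(1)$ hops with $O(n\alpha_k(n))$ edges, where $\alpha_k$ is the $k$-th function of the inverse Ackermann hierarchy. Their work, and that of Conroy and T\'oth (SoCG 2022), left open whether constant stretch is possible with $O(n)$ edges.

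We show that it is, and we determine the smallest such stretch. In every fixed dimension, the intersection graph of $n$ fat objects has a 5-hop spanner with $O(n)$ edges. In contrast, 4-hop spanners require $\omega(n)$ edges, already for planar convex bodies that are arbitrarily close to disks.

We also prove that the worst-case size of a 3-hop spanner for fat objects is $\Theta(n\log n/\log\log n)$, and that $O(n\log\log n)$ edges suffice for four hops. All of these bounds hold for chordal graphs, too. In particular, the stretch of the linear-size 5-spanner of Peleg and Sch\"affer (1989) is optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Hop Spanners of Intersection Graphs.}
The \emph{intersection graph} of a set $S$ of objects has vertex set $S$ and an edge between any two objects with a common point. A \emph{$t$-hop spanner} of a graph $G$ is a spanning subgraph that has a $uv$-path of at most $t$ edges for each $uv\in E(G)$; we call $t$ its \emph{stretch}.

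An \emph{object} is a bounded subset $v\subset\mathbb{R}^d$ with more than one point, and $\size(v)$ is its $L_\infty$-diameter. Following Chan~\cite{Chan03}, a set of objects is \emph{$c$-fat} if, for every axis-aligned cube of any side length $s$, the objects of size at least $s$ that meet the cube can be pierced by $c$ points. Balls of arbitrary radii are $c$-fat for a constant $c=c(d)$. So are convex bodies with a bounded ratio of circumradius to inradius, with $c$ depending on the bound.

Conroy and T\'oth~\cite{CT22} constructed 3-hop spanners with $O(n\log n)$ edges for fat convex bodies in the plane. Chan and Huang~\cite{CH23} extended this bound to fat objects in $\mathbb{R}^d$. They also reduced the size to $O(n\alpha_k(n))$ for every fixed $k$, at the price of a stretch that grows with $k$. Both papers left open whether some constant stretch allows linear size, even for disks.

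\subsection{Our Results}
Our main result achieves linear size with a stretch that depends neither on the dimension nor on the fatness.

\begin{theorem}\label{thm:five}
For all constants $c$ and $d$, the intersection graph of any $c$-fat set of $n$ objects in $\mathbb{R}^d$ has a 5-hop spanner with $O(n)$ edges.
\end{theorem}

The stretch in \Cref{thm:five} is optimal. Call a planar convex body \emph{$\eta$-round} if it lies between two concentric disks whose radii have ratio $1+\eta$.

\begin{theorem}\label{thm:four}
For all $\eta,C>0$ and all sufficiently large $n$, there is a set of $n$ $\eta$-round convex bodies in the plane such that every 4-hop spanner of their intersection graph has more than $Cn$ edges.
\end{theorem}

For three hops, we improve the $O(n\log n)$ bound of \cite{CT22,CH23} and give a matching lower bound.

\begin{theorem}\label{thm:three}
For all constants $c$ and $d$, the intersection graph of any $c$-fat set of $n$ objects in $\mathbb{R}^d$ has a 3-hop spanner with $O(n\log n/\log\log n)$ edges. For every $\eta>0$ and all sufficiently large $n$, there are $n$ $\eta$-round convex bodies in the plane for which every 3-hop spanner has $\Omega(n\log n/\log\log n)$ edges.
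\end{theorem}

The table summarizes the worst-case sizes for fat objects. We do not determine the exact order of growth for four hops; the upper bound is \Cref{prop:fourUB}.
\begin{center}
\begin{tabular}{c|c|c|c}
stretch & upper bound in \cite{CT22,CH23} & new upper bound & lower bound\\ \hline
3 & $O(n\log n)$ & $O(n\log n/\log\log n)$ & $\Omega(n\log n/\log\log n)$\\
4 & $O(n\log n)$ & $O(n\log\log n)$ & $\omega(n)$\\
5 & $O(n\log n)$ & $O(n)$ & $n-1$ (trivial)\\
$O_k(1)$ & $O(n\alpha_k(n))$ & $O(n)$ & $n-1$ (trivial)
\end{tabular}
\end{center}

\paragraph{Chordal Graphs.}
The chordal graphs are the intersection graphs of subtrees of a tree~\cite{Gavril74}. Peleg and Sch\"affer~\cite{PS89} showed that they have 3-hop spanners of size $O(n\log n)$ and 5-hop spanners of size $O(n)$. Our upper bounds hold for all graphs of bounded tree-independence number, which include the chordal graphs, and our lower bound graphs are chordal. Thus the table's last two columns apply to chordal graphs as well. Since an additive 3-spanner is a 4-hop spanner, it also follows that the linear-size additive 4-spanner of Chepoi, Dragan, and Yan~\cite{CDY05} for chordal graphs has optimal error.

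\subsection{Related Previous Work}
For unit disks, linear size was obtained with five hops by Catusse et al.~\cite{CCV10}, with three hops by Dumitrescu et al.~\cite{DGT22}, and with two hops by Conroy and T\'oth~\cite{CT22}. The last paper also proves a lower bound of $\Omega(n\log n/\log\log n)$ for \emph{two} hops, for homothets of any planar convex body. Bhore et al.~\cite{BCHST25} studied two and three hops for balls, boxes, and semialgebraic sets in higher dimensions. We know of no earlier superlinear lower bound for fat objects with more than two hops. When the edges of a disk graph have Euclidean weights, $(1+\varepsilon)$-spanners of linear size exist~\cite{FK12}, but their paths may have many edges.

Several results in coarse graph theory are relevant. Dvo\v{r}\'ak and Norin~\cite{DN23} bounded the asymptotic dimension of intersection graphs of fat convex sets. Nguyen, Scott, and Seymour~\cite{NSS25} and Hickingbotham~\cite{Hick25} proved that a graph is quasi-isometric to a graph of bounded treewidth if it has a tree decomposition whose bags are covered by a bounded number of small balls. Davies~\cite{Davies25} and Chang et al.~\cite{CCTZ25} proved that string graphs are quasi-isometric to planar graphs. One can derive linear-size spanners of \emph{some} constant stretch from such theorems, although we have not seen this stated for fat objects. The resulting stretch inherits the constants of those theorems, which for fat objects depend on $c$ and $d$. Our proofs do not use them.

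\subsection{Technical Highlights and Comparison to Previous Techniques}
The spanners of Chan and Huang~\cite{CH23} are built by divide and conquer on shifted quadtrees. An object receives new edges at every level of the recursion. Shallower recursions give smaller spanners, but the depth never becomes constant.

Our way of removing this overhead resembles the idea that Fung and T\'oth~\cite{FT26} used to eliminate a logarithmic factor from Euclidean $(3+\varepsilon)$-spanners of red and blue points. They join all points of a tile to a representative only when the neighborhood of the tile is monochromatic, that is, when it contains no point that could serve as a relay. Such a star is expensive, but it certifies that a relay is available a few scales later. Hence each point is charged at $O(1)$ scales, and neighborhoods with a relay are handled by induction.

In our setting, the neighborhood of a tile consists of the large objects that meet it. We scan the tiles from large to small, and open new stars only in a neighborhood without a relay. The members of these stars become relays for all smaller tiles that they meet. Consequently, along any chain of nested tiles, an object takes part in at most one such event.

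The induction of~\cite{FT26} is on Euclidean length, and it relies on short detours being cheap. In the hop metric, they are not. We use a different measure of progress: an object that meets a relay is within two hops of a star center, and the objects that miss all relays have a smaller independence number in every neighborhood. This recursion has constant depth and does not increase the stretch. For chordal graphs it stops after one round, and resembles the layering of~\cite{PS89}.

\paragraph{Lower Bounds.}
Our hard instances consist of the leaves of a tree and of subtrees with $q$ legs each. Every leaf lies in $q$ of these subtrees, which gives $\Theta(qn)$ incidences. We show that every short path for an incidence contains an edge from which the incidence can be decoded, up to few possibilities. For four hops, the \emph{levels} at which the subtrees branch encode the addresses of their leaves. This leads to very rapid growth, reminiscent of the lower bounds for range products~\cite{AS87}.

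\section{Five-Hop Spanners of Linear Size}\label{sec:five}

We organize the objects into trees of tiles in \Cref{ssec:tilings}, and construct a spanner for each tree in \Cref{ssec:construct}. Its stretch and size are analyzed in \Cref{ssec:stretch,ssec:sparsity}.

\subsection{Tilings and Tree Decompositions}\label{ssec:tilings}
For a vertex set $Y$, let $\alpha(Y)$ be the size of a largest independent subset of $Y$.

\begin{definition}
A \emph{$k$-decomposition} of a graph $G$ consists of a rooted tree $\T$ and a nonempty connected subtree $T(v)$ for each vertex $v$, such that
\begin{enumerate}[(i)]
\item $T(u)\cap T(v)\neq\emptyset$ for every edge $uv$, and
\item for every node $x$ of $\T$, the \emph{bag} $B_x=\{v: x\in T(v)\}$ satisfies $\alpha(B_x)\le k$.
\end{enumerate}
\end{definition}

The least such $k$ is the \emph{tree-independence number} of $G$~\cite{DMS24}; it is 1 for chordal graphs. Let $\tp(v)$ be the highest node of $T(v)$. Two intersecting subtrees both contain the lower of their two top nodes, and so
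\begin{equation}\label{eq:top}
v\in B_{\tp(u)}\quad\text{or}\quad u\in B_{\tp(v)}\qquad\text{for every edge } uv.
\end{equation}

The next lemma is a form of the standard shifting technique~\cite{Chan03,CH23}; Galby et al.~\cite{GMY23} made a similar connection to tree-independence number. We include a proof.

\begin{lemma}\label{lem:tilings}
The intersection graph of a $c$-fat set $S$ of $n$ objects in $\mathbb{R}^d$ is the union of $2d+1$ induced subgraphs, each of which has a $k$-decomposition with at most $n+1$ nodes, where $k=c\,((2d+1)(2d+2))^d$.
\end{lemma}
\begin{proof}
Let $M=2d+1$. A \emph{scale} is an integer power of $M+1$. For $j\in\{0,\ldots,M-1\}$, the \emph{$j$-tiles} of scale $\lambda$ are the cubes
\[
\lambda\cdot\big(z+(j/M,\ldots,j/M)+[0,1)^d\big),\qquad z\in\mathbb{Z}^d .
\]
Since $(M+1)j/M=j+j/M$, any two $j$-tiles are nested or disjoint.

For $v\in S$, let $\lambda(v)$ be the least scale greater than $M\cdot\size(v)$. In each coordinate, the tile boundaries of scale $\lambda(v)$ are at the multiples of $\lambda(v)/M$, and each multiple belongs to one value of $j$. An interval of length $\size(v)$ contains at most one multiple. Hence, for all but at most $d$ values of $j$, the object $v$ lies in a $j$-tile of scale $\lambda(v)$. Let $S_j$ be the set of objects that do so. As $M>2d$, any two objects belong to a common set $S_j$.

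Fix $j$, and for $v\in S_j$ let $\home(v)$ be the $j$-tile of scale $\lambda(v)$ that contains $v$. Order these tiles by inclusion, and add a root with an empty bag to obtain a tree $\T$. Let $T(v)$ consist of the tiles of $\T$ that meet $v$ and are contained in $\home(v)$. This is a connected subtree. If $u$ meets $v$ and $\lambda(u)\le\lambda(v)$, then $\home(u)\in T(u)\cap T(v)$, which proves~(i).

Every object in the bag of a tile $x$ of scale $\lambda$ meets $x$ and has size at least $\lambda/(M(M+1))$. Subdivide $x$ into $(M(M+1))^d$ cubes of this side length. By fatness, $k$ points pierce all objects of $B_x$, which proves~(ii).
\end{proof}

A union of $t$-hop spanners of these subgraphs is a $t$-hop spanner of the whole graph. For the upper bounds, we may therefore assume that $G$ is an $n$-vertex graph with a $k$-decomposition.

\subsection{Spanner Construction}\label{ssec:construct}
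We first assign a \emph{representative} $\rep(v)\in V(G)$ to each vertex $v$, by recursion on $k$. If $k=0$, then $G$ has no vertices and there is nothing to do. Assume that $k\ge1$.

\paragraph{Regions.}
Traverse $\T$ from the top down. Declare the root \emph{fresh}. Declare another node $x$ fresh if $B_x\cap B_\rho=\emptyset$, where $\rho$ is the nearest fresh proper ancestor of $x$. The \emph{region} $R_\rho$ of a fresh node $\rho$ consists of $\rho$ and all non-fresh nodes whose nearest fresh ancestor is $\rho$. The regions partition $\T$ into connected subtrees. We call the vertices of $B_\rho$ the \emph{relays} of $R_\rho$. By definition, the bag of each node in $R_\rho\setminus\{\rho\}$ contains a relay of $R_\rho$.

\paragraph{Representatives.}
For each fresh node $\rho$, choose a maximal independent subset $I_\rho$ of $B_\rho$. Then $|I_\rho|\le k$, and every relay of $R_\rho$ is equal or adjacent to a vertex of $I_\rho$. For each vertex $v$ with $\tp(v)\in R_\rho$, there are two cases.
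\begin{cs}
\item $v$ is equal or adjacent to some $w\in B_\rho$. Let $\rep(v)$ be a vertex of $I_\rho$ that is equal or adjacent to $w$.
\item $v$ is neither in $B_\rho$ nor adjacent to a vertex of $B_\rho$. Put $v$ into a set $X_\rho$.
\end{cs}

\begin{lemma}\label{lem:drop}
The tree $R_\rho$ with the subtrees $T(v)\cap R_\rho$, $v\in X_\rho$, is a $(k-1)$-decomposition of $G[X_\rho]$.
\end{lemma}
\begin{proof}
Each of these subtrees is connected and contains $\tp(v)$, so (i) follows from \eqref{eq:top}. The new bag of $\rho$ is empty. For any other node $x\in R_\rho$, pick a relay $w\in B_x\cap B_\rho$. It is not in $X_\rho$ and has no neighbor in $X_\rho$. Thus $w$ extends every independent subset of $B_x\cap X_\rho$ to a larger independent subset of $B_x$, and $\alpha(B_x\cap X_\rho)\le k-1$.
\end{proof}

We assign representatives to the vertices of each set $X_\rho$ recursively, using the decomposition in \Cref{lem:drop}. In the end, every vertex is at distance at most 2 in $G$ from its representative.

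\paragraph{Edges.}
The spanner $H$ has two types of edges. Here, bags refer to the original decomposition of $G$.
\begin{enumerate}[label={Type~\arabic*:},leftmargin=*]
\item For each vertex $v$, add a path of at most two edges from $v$ to $\rep(v)$.
\item For each vertex $u$, group the neighbors of $u$ in $B_{\tp(u)}$ by their representatives, and add an edge from $u$ to one member of each group.
\end{enumerate}

\subsection{Stretch Analysis}\label{ssec:stretch}
\begin{lemma}\label{lem:stretch}
The graph $H$ is a 5-hop spanner of $G$.
\end{lemma}
\begin{proof}
Let $uv\in E(G)$. By \eqref{eq:top}, we may assume that $v\in B_{\tp(u)}$. There is an edge $uv'$ of Type~2 with $\rep(v')=\rep(v)$. Edges of Type~1 lead from $v'$ to this representative and on to $v$ in at most four more hops.
\end{proof}

\subsection{Sparsity Analysis}\label{ssec:sparsity}
We need to show that the vertices in a bag have few representatives, even though their top nodes may be spread over arbitrarily many levels.

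\begin{lemma}\label{lem:few}
If $Y$ is a subset of a bag, then $|\{\rep(v):v\in Y\}|\le k(k+1)\,\alpha(Y)$.
\end{lemma}
\begin{proof}
We use induction on $k$. The claim is trivial if $Y=\emptyset$, and this covers $k=0$. Let $\emptyset\neq Y\subseteq B_x$ with $x\in R_\rho$. Let $\rho'$ be the nearest fresh proper ancestor of $\rho$, and let $x'\in R_{\rho'}$ be the parent of $\rho$. If $\rho$ is the root, omit all terms involving $\rho'$ below.

Consider a vertex $v\in Y$ with $\tp(v)\notin R_\rho$. Then $\tp(v)$ is a proper ancestor of $\rho$, and so $v\in B_\rho\cap B_{x'}$. Since $\rho$ is fresh, we have $v\notin B_{\rho'}$. Therefore $\tp(v)$ lies strictly between $\rho'$ and $\rho$, and belongs to $R_{\rho'}$.

It follows that every vertex of $Y$ has its representative in $I_\rho\cup I_{\rho'}$, or belongs to one of
\[
Y_1=Y\cap X_\rho\subseteq B_x\cap X_\rho
\qquad\text{and}\qquad
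Y_2=Y\cap X_{\rho'}\subseteq B_{x'}\cap X_{\rho'} .
\]
The induction hypothesis applies to $Y_1$ in the recursive call for $\rho$, and to $Y_2$ in the call for $\rho'$. Moreover, $Y_2\subseteq B_\rho$, so $Y_1$ and $Y_2$ are disjoint and no edge joins them. This gives $\alpha(Y_1)+\alpha(Y_2)\le\alpha(Y)$. The number of representatives is thus at most
\[
2k+(k-1)k\,\big(\alpha(Y_1)+\alpha(Y_2)\big)\le 2k+(k-1)k\,\alpha(Y)\le k(k+1)\,\alpha(Y).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:five}
Every $n$-vertex graph with a $k$-decomposition has a 5-hop spanner with at most $(k^3+k^2+2)\,n$ edges.
\end{proposition}
\begin{proof}
Each vertex adds at most two edges of Type~1 and, by \Cref{lem:few}, at most $k^2(k+1)$ edges of Type~2. \Cref{lem:stretch} bounds the stretch.
\end{proof}

\Cref{lem:tilings} and \Cref{prop:five} prove \Cref{thm:five}. Given the decomposition, the construction takes polynomial time, as it needs only maximal, not maximum, independent sets.

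\section{Lower Bounds for Three and Four Hops}\label{sec:lower}

We construct intersection graphs of subtrees of a rooted tree $\T$. For a node $y$, let $\T_y$ consist of $y$ and all its descendants. A connected subtree with nodes both inside and outside $\T_y$ contains $y$ and its parent; we use this fact repeatedly. The following lemma transfers the constructions to the plane.

\begin{lemma}\label{lem:round}
For every $\eta>0$, the intersection graph of any family of subtrees of a finite tree is the intersection graph of $\eta$-round convex bodies in the plane.
\end{lemma}
\begin{proof}
Let $\Omega$ be the closed unit disk. A \emph{cap} is an intersection of $\Omega$ with a closed halfplane that has nonempty interior. From the top down, we assign a cap $C_x$ and a disk $\Delta_x\subseteq C_x$ to each node $x$, starting with a half-disk as the cap of the root.

Given $C_x$, let $\Delta_x\subseteq C_x$ be a small disk that touches $\partial\Omega$ only at the midpoint of the arc of $C_x$. Let $\Delta_x^+$ be the concentric disk that is $1+\eta$ times larger. For the children of $x$, choose distinct points of the arc close to the midpoint but different from it. Around these points, choose pairwise disjoint caps small enough to lie in $(C_x\cap\Delta_x^+)\setminus\Delta_x$. These are the caps of the children.

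Represent a subtree $U$ with top node $x$ by $K(U)=\mathrm{conv}\big(\bigcup_{y\in U}\Delta_y\big)$. Then $\Delta_x\subseteq K(U)\subseteq C_x\cap\Delta_x^+$, so $K(U)$ is $\eta$-round. Subtrees with a common node yield intersecting bodies. Now let $U$ and $V$ be disjoint. By symmetry, we may assume that $\tp(V)\notin\T_x$ for $x=\tp(U)$. Then $V$ avoids $\T_x$. For each $y\notin\T_x$, the disk $\Delta_y$ lies in the convex set $\Omega\setminus C_x$. Hence $K(V)\subseteq\Omega\setminus C_x$, whereas $K(U)\subseteq C_x$.
\end{proof}

\subsection{Spiders and Demands}\label{ssec:spiders}
Both constructions have the following form. Let $q\ge2$ be an integer, let $\Sigma_1,\ldots,\Sigma_L$ be finite alphabets, and put $\Pi_\ell=\Sigma_1\times\cdots\times\Sigma_\ell$, where $\Pi_0$ consists of the empty string. The nodes of $\T$ at \emph{level} $\ell\in\{0,\ldots,L\}$ are the strings in $\Sigma_{\ell+1}\times\cdots\times\Sigma_L$. The parent of a node is obtained by deleting its first symbol. Thus the leaves are the $N=|\Pi_L|$ strings $p=(s_1,\ldots,s_L)$. A leaf is determined by its first $\ell$ symbols together with its ancestor at level $\ell$.

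Certain $q$-element subsets of each alphabet are designated as \emph{lines}, so that two distinct lines share at most one symbol. Given a leaf $p$ and a line $\Lambda\subseteq\Sigma_\ell$ through $s_\ell$, consider the $q$ leaves obtained from $p$ by replacing $s_\ell$ with an element of $\Lambda$. The union of the paths from these leaves to their common ancestor at level $\ell$ is a \emph{spider} of level $\ell$ with line $\Lambda$. A spider branches only at its top. In particular, if it contains a node $y$ other than its top, then it meets $\T_y$ in a single path from $y$ to a leaf.

We will assign to each leaf $p$ spiders $D_1(p),\ldots,D_q(p)$ of strictly increasing levels, all containing $p$, with two properties:
\begin{enumerate}[(S1)]
\item $D_i(p')=D_i(p)$ for every leaf $p'$ of $D_i(p)$;
\item the index $i$ is determined by the level of $D_i(p)$.
\end{enumerate}
Let $G$ be the intersection graph of these spiders and of the leaves, viewed as one-node subtrees. By (S1), the neighbors of $p$ are exactly $D_1(p),\ldots,D_q(p)$. Each spider has $q$ leaves, so there are $N$ spiders, and $G$ has $2N$ vertices. Two distinct spiders are \emph{parallel} if they have the same top and the same line.

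\begin{lemma}\label{lem:low}
If $U$ and $V$ are adjacent vertices of $G$ that are not parallel spiders, then $U\cap V$ is a descending path. Its lowest node $\low(U,V)$ lies in $\T_y$ whenever one of $U,V$ contains $y$ and the other meets $\T_y$.
\end{lemma}
\begin{proof}
The first claim is clear if $U$ or $V$ is a leaf. If the two spiders have different tops, then the higher spider is a descending path below the lower top. If they have the same top, then their lines differ, so they share at most one child of the top. In either case, $U\cap V$ is a connected subset of a descending path.

Suppose that $y\in V$ and $U$ meets $\T_y$. Either $U\subseteq\T_y$, or $y\in U\cap V$. Both imply that $\low(U,V)\in\T_y$.
\end{proof}

\paragraph{Charging Scheme.}
A \emph{demand} is a pair $(p,i)$ of a leaf and an index in $\{1,\ldots,q\}$. There are $qN$ demands. Given a spanner $H$ of $G$, fix for each demand a shortest path
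\[
p=V_0,\ V_1,\ \ldots,\ V_m=D_i(p)
\]
in $H$. We charge the demand to one directed edge $(V_{h-1},V_h)$ of this path, according to a list of cases; the first applicable case is used. For each case, we bound the number of demands that a directed edge can receive by reconstructing $(p,i)$ from the edge.

We use the following notation. Let $x_h=\tp(D_h(p))$ for $1\le h\le q$, and $x_0=p$. Let $D=D_i(p)$, and let $F=\T_y$ for the child $y$ of $x_i$ on the way to $p$. Write $D'=V_1=D_j(p)$ and $W=V_{m-1}$. Note that $j=i$ if and only if $m=1$, and that $D'\subseteq\T_{x_{i-1}}\subseteq F$ if $j<i$.

\subsection{Lower Bound for Three Hops}\label{ssec:threeLB}
\paragraph{Construction.}
Let $q$ be a prime, let $L=q$, and let $\Sigma_\ell=\mathbb{F}_q^2$ for all $\ell$. The lines are the nonvertical affine lines. For a leaf $p$ with symbols $s_\ell=(\xi_\ell,\zeta_\ell)$, put
\[
\sigma_i(p)=\xi_1+\cdots+\xi_{i-1}\in\mathbb{F}_q .
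\]
Let $D_i(p)$ be the spider of level $i$ through $p$ whose line has slope $\sigma_i(p)$. Property (S1) holds because $\sigma_i$ does not depend on $s_i$, and (S2) is clear.

\begin{lemma}\label{lem:parallel}
For $i\neq j$, a leaf $p$ is determined by $D_i(p)$ together with any spider $W$ parallel to $D_j(p)$.
\end{lemma}
\begin{proof}
The level of $W$ is $j$. If $j<i$, then $p$ is the only leaf of $D_i(p)$ below $\tp(W)$. Suppose that $j>i$. The leaves of $D_i(p)$ have distinct values of $\xi_i$, and they agree in all positions other than $i$. They therefore have distinct values of $\sigma_j$, and $p$ is the one whose value is the slope of the line of $W$.
\end{proof}

\begin{lemma}\label{lem:threeLB}
Every 3-hop spanner of $G$ has at least $qN/10$ edges.
\end{lemma}
\begin{proof}
Consider a demand $(p,i)$ and its path, where $m\le3$.
\begin{cs}
\item $m=1$. Charge $(p,D)$, which determines the demand.
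\item $W$ is parallel to $D$. Then $W\neq D'$, so $m=3$. Charge $(D',W)$. It determines $p$ by \Cref{lem:parallel}, and $i$ is the level of $W$.
\item $W$ is parallel to $D'$. Charge $(W,D)$. It determines $p$ by \Cref{lem:parallel}, and $i$ is the level of $D$.
\item $W$ meets $F$. Charge $(W,D)$. By \Cref{lem:low}, we have $\low(W,D)\in F$, so $p$ is the only leaf of $D$ at or below this node. Again, $i$ is the level of $D$.
\item $W$ avoids $F$. Then $W\neq D'$, so $m=3$. As $D'$ meets $W$, we have $j>i$. Thus $D'$ contains $x_i$, and all its other nodes in $\T_{x_i}$ lie in $F$. Since $W$ meets $D\subseteq\T_{x_i}$, \Cref{lem:low} gives $\low(D',W)=x_i$. Charge $(D',W)$. It determines $x_i$, hence $i$, and $p$ is the only leaf of $D'$ below $x_i$.
\end{cs}
A directed edge receives at most one demand in each case. Hence an edge of the spanner receives at most 10 of the $qN$ demands.
\end{proof}

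\begin{proof}[Proof of the lower bound in \Cref{thm:three}]
The graph $G$ has $2N=2q^{2q}$ vertices. Given a large $n$, take the largest prime $q$ with $2q^{2q}\le n$. By Bertrand's postulate, $q=\Omega(\log n/\log\log n)$. Realize $G$ using \Cref{lem:round}, place $\lfloor n/(2N)\rfloor\ge n/(4N)$ copies far apart, and add isolated disks to reach $n$ objects. By \Cref{lem:threeLB}, every 3-hop spanner has at least $qn/40$ edges.
\end{proof}

\subsection{Lower Bound for Four Hops}\label{ssec:fourLB}
\paragraph{Alphabets.}
Let $g\ge2$ be an integer and $q=g^2$. For $\ell=1,2,\ldots$, let $\Sigma_\ell=\{1,\ldots,q\}^{\Pi_{\ell-1}}$. This is a grid with one coordinate for each string in $\Pi_{\ell-1}$. A line in \emph{direction} $z\in\Pi_{\ell-1}$ is a set of $q$ symbols that differ only in coordinate $z$. Two distinct lines share at most one symbol.

\paragraph{Levels.}
The levels of the spiders through a leaf will depend on the leaf. To define them, we build an auxiliary tree of strings, called \emph{words}, and number its nodes in preorder as they are created. We start by visiting the empty word, at depth 0. A visit to a word $u$ consists of two steps:
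\begin{enumerate}
\item Let $\nu(u)$ be the least positive integer not used so far.
\item If $u$ has depth less than $q-1$, then its children are all strings in $\Pi_{\nu(u)}$ with prefix $u$. Visit them recursively, one after another.
\end{enumerate}
The length of a nonempty word is the number of its parent, so $|u|<\nu(u)$ for every word $u$. The process terminates, since the depth is bounded and each word has finitely many children. Let $L$ be the number of words, and let $u(\ell)$ be the word with number $\ell$. This fixes the tree $\T$.

For a leaf $p\in\Pi_L$, let $a_0=0$ and let $u_0$ be the empty word. For $i=1,\ldots,q$, put
\[
a_i=\nu(u_{i-1}),\qquad u_i=\text{the prefix of $p$ of length $a_i$}.
\]
Then $u_0,\ldots,u_{q-1}$ is a descending path in the tree of words, and $a_1<\cdots<a_q\le L$. Let $D_i(p)$ be the spider of level $a_i$ through $p$ whose line has direction $(s_1,\ldots,s_{a_i-1})$.

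The level and the direction depend only on the symbols of $p$ before position $a_i$, which gives (S1). The word $u(a_i)$ has depth $i-1$, which gives (S2). No two of these spiders are parallel, because the direction of a line determines all lower symbols of the leaves. Thus \Cref{lem:low} applies to every edge of $G$.

The purpose of the preorder numbering is that \emph{every} level between $a_{i+1}$ and $a_q$ reveals the address of $p$ below $x_i$.

\begin{lemma}\label{lem:decode}
Let $0\le i<q$ and $a_{i+1}\le\ell\le a_q$. Then $u_i$ is equal to $u(\ell)$ or is an ancestor of it in the tree of words. In particular, $p$ is determined by the node $x_i$ and the number $\ell$.
\end{lemma}
\begin{proof}
The numbers of $u_i$ and its descendants form an interval. This interval contains $a_{i+1}=\nu(u_i)$ and $a_q=\nu(u_{q-1})$, and hence it contains $\ell$. So $p$ consists of the first $\level(x_i)$ symbols of $u(\ell)$, followed by the string $x_i$.
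\end{proof}

\begin{lemma}\label{lem:fourLB}
Every 4-hop spanner of $G$ has at least $g^2N/(6g+16)$ edges.
\end{lemma}
\begin{proof}
Consider a demand $(p,i)$ and its path, where $m\le4$.
\begin{cs}[series=four]
\item $i\le j\le i+g+1$. Charge $(p,D')$. It determines $p$ and $j$, so it receives at most $g+2$ demands.
\item $W$ meets $F$. Charge $(W,D)$. By \Cref{lem:low}, $p$ is the only leaf of $D$ at or below $\low(W,D)$, and $D$ determines $i$. The edge receives at most one demand.
\end{cs}
These two cases cover $m\le 2$. From now on, $m\in\{3,4\}$ and $W$ avoids $F$. Let $W'=V_2$, so that $W'=W$ if $m=3$, and the path is $(p,D',W',W,D)$ if $m=4$.
\begin{cs}[resume=four]
\item $W'$ meets $\T_{x_{i-1}}$. Then $W'\neq W$, so $m=4$. As $W'$ meets $W$ outside $F$, it contains both $x_{i-1}$ and $x_i$.

If $\tp(W')=x_i$, charge $(D',W')$. This edge determines the distinct nodes $x_j$ and $x_i$, and hence $i$. By \Cref{lem:decode}, the lower of the two nodes and the level of the higher one determine $p$.

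Otherwise $\tp(W')$ is above $x_i$, and $W'$ meets $\T_{x_i}$ in a single path, which runs from $x_i$ into $F$. Since $W$ meets $D\subseteq \T_{x_i}$ and avoids $F$, \Cref{lem:low} gives $\low(W',W)=x_i$. Charge $(W',W)$. It determines $x_i$, hence $a_i$, $i$, and $a_{i-1}=|u(a_i)|$. Then $x_{i-1}$ is the node of $W'$ below $x_i$ at level $a_{i-1}$. By \Cref{lem:decode}, $x_{i-1}$ and $a_i$ determine $p$.

In total, a directed edge receives at most two demands in this case.
\end{cs}
If $j<i$, then $D'\subseteq\T_{x_{i-1}}$, and Case~3 applies. So we may now assume that $j>i+g+1$. Let $y=x_{i+g+1}$, which is strictly below $x_j$.
\begin{cs}[resume=four]
\item $W'$ meets $\T_y$. By \Cref{lem:low}, the node $z=\low(D',W')$ lies on the path from $y$ to $p$. Charge $(D',W')$. It determines $p$ as the only leaf of $D'$ at or below $z$. Since Case~3 does not apply,
\[
a_{i-1}<\level(z)\le a_{i+g+1}.
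\]
Given $p$ and $z$, at most $g+2$ values of $i$ satisfy these inequalities. The edge receives at most $g+2$ demands.
\end{cs}
In the remaining cases, $W'$ avoids $\T_y$. As $W$ meets $D\subseteq\T_y$, we have $W\neq W'$ and $m=4$. Thus $W$ has nodes in $\T_{x_i}$ and outside $\T_y$. It is a spider that contains $x_i$ and $y$, and its top is a proper ancestor of $y$.
\begin{cs}[resume=four]
\item The level $\ell$ of $W$ is at most $a_j$. Charge $(W,D)$. It determines $i$, $x_i$, and $\ell$, where $a_{i+1}\le\ell\le a_q$. By \Cref{lem:decode}, it receives at most one demand.
\item The level of $W$ exceeds $a_j$. Then $W$ meets $\T_{x_j}$ in a single path, which runs from $x_j$ through $y$ and $x_i$ to a leaf $p^*$. Since $W'$ meets $D'\subseteq\T_{x_j}$, \Cref{lem:low} shows that $z=\low(W',W)$ is on this path. Since $W'$ avoids $\T_y$, the level $\ell$ of $z$ satisfies $a_{i+g+1}<\ell\le a_j$. Charge $(W',W)$. It determines $\ell$, and also $p^*$, which is the only leaf of $W$ below $z$.

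Cut the word $u(\ell)$ into consecutive \emph{blocks}, ending at the lengths of the nonempty words on the path from the empty word to $u(\ell)$. These blocks depend only on $\ell$. By \Cref{lem:decode}, this path contains $u_{i+g}$. Hence for $1\le h\le i+g$, block $h$ consists of positions $a_{h-1}+1,\ldots,a_h$, and $u(\ell)$ agrees with $p$ on it. On the other hand, $p^*$ lies in $\T_{x_i}\setminus F$, so it differs from $p$ in position $a_i$ and agrees with $p$ in all later positions. Therefore
\begin{quote}
$p^*$ differs from $u(\ell)$ on block $i$, and agrees with it on blocks $i+1,\ldots,i+g$.
\end{quote}
For fixed $\ell$ and $p^*$, any two indices $i$ with this property differ by more than $g$. So there are at most $g$ of them in $\{1,\ldots,g^2\}$. Each of them determines $a_i$ as the end of block $i$, then $x_i$ as an ancestor of $p^*$, and finally $p$ by \Cref{lem:decode}. The edge receives at most $g$ demands.
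\end{cs}
Altogether, a directed edge receives at most $(g+2)+1+2+(g+2)+1+g=3g+8$ demands. An edge of the spanner thus receives at most $6g+16$ of the $g^2N$ demands.
\end{proof}

\begin{proof}[Proof of \Cref{thm:four}]
Choose $g$ with $g^2/(6g+16)>4C$, and realize $G$ using \Cref{lem:round}. For $n\ge2N$, place $\lfloor n/(2N)\rfloor\ge n/(4N)$ copies far apart, and add isolated disks to reach $n$ objects. By \Cref{lem:fourLB}, every 4-hop spanner has more than $Cn$ edges.
\end{proof}

\section{Upper Bounds for Three and Four Hops}\label{sec:upper}

Let $G$ be an $n$-vertex graph with a $k$-decomposition. As in~\cite{CH23}, we build stars in separating bags and recurse. We cut the tree at many nodes at once, so that each vertex needs access to only two of the bags.

\paragraph{A Recursive Call.}
A call receives a set $X$ of $m\ge2$ vertices and a $k$-decomposition of $G[X]$ with tree $\T$. It uses an integer parameter $r\ge2$. The \emph{weight} of a node $x$ is the number of vertices $v\in X$ with $\tp(v)=x$.

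Repeatedly select a lowest node whose remaining subtree has weight more than $m/r$, and cut off that subtree. Fewer than $r$ nodes are selected. Let $Z$ be their closure under lowest common ancestors; then $|Z|\le2r$. Each component $C$ of $\T-Z$ has weight at most $m/r$. It is adjacent to at most one node of $Z$ above it. It is also adjacent to at most one below it, since the lowest common ancestor of two such nodes would lie in $C$.

Let $X_Z=\bigcup_{z\in Z}B_z$. The call is responsible for the edges with an endpoint in $X_Z$. Every other edge has both endpoints in a set $X_C=\{v\in X:T(v)\subseteq C\}$. We recurse on each set $X_C$ with at least two vertices, using the tree $C$. These sets are pairwise disjoint and have size at most $m/r$.

For $u\in X$, let $Z(u)=\{\tp(u)\}$ if $\tp(u)\in Z$. Otherwise, let $Z(u)$ consist of the at most two nodes of $Z$ adjacent to the component that contains $\tp(u)$.

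\begin{lemma}\label{lem:access}
The endpoints of any edge of $G[X]$ incident to $X_Z$ can be labeled $u,v$ so that $v\in B_z$ for some $z\in Z(u)$.
\end{lemma}
\begin{proof}
If both endpoints are in $X_Z$, use \eqref{eq:top} to label them so that $\tp(u)\in T(v)$. If moreover $\tp(u)\in Z$, we are done. If only one endpoint is in $X_Z$, call it $v$; then $T(u)$ lies in one component of $\T-Z$. In the cases that remain, $T(v)$ meets both $Z$ and the component of $\tp(u)$. Being connected, it contains a node of $Z(u)$.
\end{proof}

For each $z\in Z$, partition $B_z$ into \emph{stars} as follows. Scan its vertices in the order of their top nodes, highest first. A vertex joins the star of an earlier center if it is adjacent to one, and otherwise becomes a center. The centers are independent, so there are at most $k$ stars at $z$. If $v$ belongs to the star with center $w$, then $\tp(v)$ is on the path from $\tp(w)$ to $z$, and so
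\begin{equation}\label{eq:center}
w\in B_{\tp(v)} .
\end{equation}

\begin{proposition}\label{prop:threeUB}
Every $n$-vertex graph with a $k$-decomposition has a 3-hop spanner with $O(kn\log n/\log\log n)$ edges.
\end{proposition}
\begin{proof}
Use $r=1+\lceil\sqrt{\log n}\,\rceil$ in all calls. In each call, join the center of every star to its other members. For every $u\in X$ and every star at a node of $Z(u)$ that contains a neighbor of $u$, add an edge from $u$ to one such neighbor. An edge $uv$ labeled as in \Cref{lem:access} is then spanned in at most three hops: from $u$ into the star of $v$, to its center, and to $v$.

A vertex belongs to $X_Z$ in at most one call, where it is joined to at most $2r$ centers. It takes part in at most $1+\log_r n$ calls, and adds at most $2k$ further edges in each. The total is at most $n\,(2r+2k(1+\log_r n))=O(kn\log n/\log\log n)$.
\end{proof}

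Together with \Cref{lem:tilings}, this completes the proof of \Cref{thm:three}.

\begin{proposition}\label{prop:fourUB}
Every $n$-vertex graph with a $k$-decomposition has a 4-hop spanner with $O(k^2n\log\log n)$ edges. Consequently, $O(n\log\log n)$ edges suffice for $c$-fat objects in $\mathbb{R}^d$ when $c$ and $d$ are constant.
\end{proposition}
\begin{proof}
In a call with $m$ vertices, use $r=\lceil\sqrt m\,\rceil$, and add three kinds of edges.
\begin{enumerate}
\item Add all edges of $G$ between the at most $2rk$ centers.
\item For every $u\in X$ and every star at a node of $Z(u)$ that contains a neighbor of $u$, add a path of at most two edges from $u$ to the center.
\item For every $v\in X_Z$, choose a maximal independent subset $J(v)$ of the centers of the stars containing $v$, and join $v$ to each vertex of $J(v)\setminus\{v\}$. By \eqref{eq:center}, we have $|J(v)|\le k$.
\end{enumerate}
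Let $u,v,z$ be as in \Cref{lem:access}, and let $w$ be the center of the star of $v$ at $z$. Then $w$ is equal or adjacent to some $w'\in J(v)$. The spanner leads from $u$ to $w$ in at most two hops, and on through $w'$ to $v$ in at most two more.

The call adds $O(k^2m)$ edges, and its subproblems are disjoint and have size at most $\sqrt m$. The recursion therefore has $O(\log\log n)$ levels, each with $O(k^2n)$ edges. The claim for fat objects follows from \Cref{lem:tilings}.
\end{proof}

\section{Conclusions}\label{sec:conclusion}
Five is the least stretch at which fat objects always admit hop spanners of linear size. Several questions remain. For four hops, the worst-case size lies between $\omega(n)$ and $O(n\log\log n)$. Is the true bound of inverse Ackermann type?

Our lower bounds use bodies that are arbitrarily close to disks, but they do not apply to disks themselves. For disks, two hops require superlinear size~\cite{CT22} and five do not (\Cref{thm:five}). Do three or four hops suffice?

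Finally, the graphs in \Cref{thm:four} are string graphs, so linear-size spanners for string graphs need at least five hops. The exact threshold is open for this class, and also for axis-aligned rectangles.

\end{document}
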